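\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BC}{\mathrm{BC}}

\title{Hardness for Shortest Cycles and Paths in Sparse Graphs\\ from a Single Layered Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lincoln, Vassilevska Williams and Williams showed that Min Weight $(2\ell+1)$-Clique has a polynomially faster algorithm than brute force if any of eight cycle, path and centrality problems can be solved in $O(mn^{1-\eps}+n^2)$ time on weighted graphs with $m=\Theta(n^{1+1/\ell})$ edges. Their proof passes through hypergraphs, color coding, bit gadgets and a chain of reductions due to Agarwal and Ramachandran.

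We give a short, deterministic and self-contained proof of the whole theorem. It uses one layered de Bruijn graph, whose first and last arcs carry weights linear in the vertex index. Merging its two ends handles the cycle problems. Attaching a path handles Second Shortest Path and Replacement Paths. Attaching one vertex handles APSP, Eccentricities, Wiener Index and Betweenness Centrality, and a second vertex handles Radius.
\end{abstract}

\section{Introduction}

Many basic problems on weighted graphs with $n$ vertices and $m$ edges are solved in $\tO(mn)$ time by running Dijkstra's algorithm about $n$ times. Examples are All-Pairs Shortest Paths (APSP), Shortest Cycle, Radius and Replacement Paths. For dense graphs, the subcubic equivalences of \cite{VW10,AGV15} explain why these problems share a running time. For sparse directed graphs, Agarwal and Ramachandran \cite{AR15,AR18} reduced Shortest Cycle to several of the others. Lincoln, Vassilevska Williams and Williams \cite{LVW18} then tied the whole family to a problem on dense graphs, by way of the following hypothesis.

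\begin{hypothesis}[Min Weight $k$-Clique]\label{hyp}
For some constant $c$, a Word-RAM with $O(\log q)$-bit words needs $q^{k-o(1)}$ time to find a lightest $k$-clique in a $q$-vertex graph with integer edge weights in $[1,q^{ck}]$.
\end{hypothesis}

\paragraph{Our results.}
We give a simpler proof of their main theorem, for every problem and every sparsity that it covers.

\begin{theorem}[\cite{LVW18}]\label{thm:main}
Fix an integer $\ell\ge1$ and a real $\eps>0$, and put $k=2\ell+1$. Assume an $O(mn^{1-\eps}+n^2)$ time algorithm, on weighted graphs with $m=\Theta(n^{1+1/\ell})$, for at least one of the following:
\begin{itemize}\itemsep0pt
\item Min Weight $k$-Cycle or Shortest Cycle, in directed graphs;
\item Second Shortest Path or Replacement Paths, in directed graphs;
\item APSP, Radius, Eccentricities or Wiener Index, in directed or in undirected graphs;
\item Betweenness Centrality of a given vertex, in directed graphs.
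\end{itemize}
Then a lightest $k$-clique in a $q$-vertex graph with polynomially bounded integer weights can be found in $\tO(q^{k-\min\{1,\ell\eps\}})$ time. In particular, Hypothesis~\ref{hyp} fails for this $k$.
\end{theorem}

Alman and Vassilevska Williams \cite[Corollary 39]{AV26} recently refuted Hypothesis~\ref{hyp} outright, with an $O(q^{k-\eps_T\lfloor k/3\rfloor})$ time algorithm for a small constant $\eps_T>0$. The last sentence of Theorem~\ref{thm:main} is therefore now known for a different reason. What the theorem still provides is the reduction, which converts a saving of $n^{\eps}$ on sparse graphs into a saving of $q^{\min\{1,\ell\eps\}}$ for cliques. We prove the reduction itself and make no use of \cite{AV26}.

The proof starts from a layered graph $D$ with sources $s_1,\dots,s_N$ and sinks $t_1,\dots,t_N$, in which
\[
d(s_x,t_y)=R+(y-x)K+f(x,y),\qquad 0<f(x,y)<K,
\]
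and the lightest clique has weight $\min_x f(x,x)$. The task in each reduction is to make the diagonal pairs $(s_x,t_x)$ the only ones that matter. Three simple facts do this.
\begin{enumerate}\itemsep0pt
\item A de Bruijn graph is so well connected that, ignoring directions, all pairs other than source--sink pairs are already at distance less than $R$.
\item The slope $(y-x)K$ puts the pairs with $y<x$ at distance less than $R$.
\item One extra vertex with the opposite slope puts the pairs with $y>x$ at distance at most $R$.
\end{enumerate}
Table~\ref{tab} shows what these facts replace.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.3cm}|p{6.9cm}|p{4.2cm}|}
\hline
Problem & Route in \cite{LVW18} & Route here\\ \hline
$k$-Cycle, Shortest Cycle & color coding, hypercycles, then cycles & merge the ends of $D$\\ \hline
Second Shortest Path, Replacement Paths & Shortest Cycle, then \cite{AR18} & add a path to $D$\\ \hline
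Undirected Radius, APSP & negative $k$-cycle, a bit gadget, a helper vertex per layer, two further vertices & add two vertices to $D$\\ \hline
Wiener Index & negative $k$-cycle, a bit gadget, a helper vertex per layer, inclusion--exclusion over four graphs & add one vertex to $D$ and vary its edge weights\\ \hline
Directed Radius & Shortest Cycle, then Second Shortest Path, then Radius \cite{AR18} & same graph as for undirected Radius\\ \hline
Betweenness Centrality & Shortest Cycle, then Second Shortest Path, then Betweenness \cite{AR18} & same graph as for Wiener Index\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

\paragraph{Prior work.}
Several ingredients are borrowed. Encoding a clique as a cycle of overlapping $\ell$-tuples is the central idea of \cite{LVW18}, where it arises by composing two reductions. Fan, Koutris and Zhao \cite[Lemma 17]{FKZ23} describe it directly, as an embedding of a clique into a cycle. The graph of overlapping tuples and its connectivity go back to de Bruijn \cite{dB46}. Linearly graded entry and exit weights along a path come from the Second Shortest Path reductions of \cite{VW10,AR15}. We also use three devices found in \cite{AGV15} or \cite{LVW18}: a large common weight on all edges, a distant vertex that forces the center into a chosen set, and a vertex whose betweenness tests a threshold.

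Our contribution is to build the slope into $D$ and combine the three facts above, which we have not seen done elsewhere. This eliminates the bit gadget of \cite{AGV15} and the helper vertices, and it lets one distance calculation (Lemma~\ref{lem:hub}) serve five problems. The slope enlarges the weights by a polynomial factor, which is harmless for Theorem~\ref{thm:main}. We do not treat the separate results of \cite{LVW18} on unweighted graphs.

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:D} constructs $D$. Section~\ref{sec:dir} treats the cycle and path problems, and Section~\ref{sec:hub} the remaining ones. Section~\ref{sec:time} adds up the running time.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Definitions and notation.}
Throughout, $k=2\ell+1$ is fixed, and hidden constants may depend on it. Paths and cycles are simple, and $d(u,v)$ denotes distance. The eccentricity of $u$ is $\max_v d(u,v)$, and the radius is the least eccentricity. The Wiener index $W$ is the sum of $d(u,v)$ over all pairs. The betweenness centrality $\BC(h)$ is the sum, over pairs of distinct vertices $u,v\ne h$, of the fraction of shortest $u$--$v$ paths that contain $h$. Pairs are unordered in undirected graphs and ordered in directed graphs.

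Given two vertices and a shortest path $P$ between them, Second Shortest Path asks for the least weight of another path between them. Replacement Paths asks, for each edge of $P$, for their distance when that edge is deleted.

\paragraph{Simple clique reductions.}
Let $G$ be the input graph, with vertex set $V$ of size $q\ge k$. Shifting and doubling the weights does not change which $k$-cliques are lightest. So assume that the weights $w(u,v)$ are positive even integers, with an even upper bound $M=q^{O(1)}$. Set $w(u,v)=k^2M$ when $u=v$ or $uv$ is not an edge, and define the even number
\[
\OPT=\min_{v_0,\dots,v_{k-1}\in V}\ \sum_{i<j}w(v_i,v_j).
\]
If $G$ has a $k$-clique, then $\OPT<k^2M$ is the least weight of one. Otherwise $\OPT\ge k^2M$.

It suffices to compute $\OPT$, by the usual self-reduction. Keep a set $U$ containing a lightest clique, starting with $U=V$. While $|U|>k$, split $U$ into $k+1$ nearly equal groups. The clique misses a group, so some group can be dropped from $U$, and its edges deleted, without changing $\OPT$. Each round removes a constant fraction of $U$. Hence $O(\log q)$ evaluations of $\OPT$ on $q$-vertex graphs produce the clique.

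\paragraph{Nominal weights.}
Put
\[
N=q^\ell,\qquad K=k^4M,\qquad B=16kN^2K,\qquad R=kB.
\]
Every graph we build has at most $2kN$ vertices. Each of its edges has a \emph{nominal weight}, one of $0$, $B$, $R/2$ and $R$, that differs from its true weight by less than $2NK$. On a path or cycle these errors total less than $2kN\cdot2NK=B/4$. Since nominal weights are multiples of $B/2$, we obtain the following.

\begin{observation}\label{obs}
Of two paths or cycles with different nominal weights, the nominally lighter one is strictly lighter. Nominal weight below $R$ implies weight below $R$, and nominal weight above $R$ implies weight above $R+K$.
\end{observation}

\section{Reduction from Clique to Paths in a Layered Graph}\label{sec:D}

The directed graph $D$ has layers $L_0,\dots,L_k$, each a copy of $V^\ell$. Number the tuples in $V^\ell$ by $1,\dots,N$, and write $s_x\in L_0$ and $t_x\in L_k$ for the copies of tuple $x$. For each $0\le i<k$ and all $v_0,\dots,v_\ell\in V$ there is an arc
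\[
(v_0,\dots,v_{\ell-1})\in L_i\ \longrightarrow\ (v_1,\dots,v_\ell)\in L_{i+1}
\qquad\text{of \emph{cost}}\quad \sum_{j=1}^{\ell}w(v_0,v_j).
\]
The weight of an arc is $B$ plus its cost, minus $xK$ if it leaves $s_x$, plus $yK$ if it enters $t_y$. Its nominal weight is $B$. Call a pair of vertices \emph{crossing} if it has the form $\{s_x,t_y\}$.

\begin{lemma}\label{lem:D}
The graph $D$ has the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] For all $x,y$ we have $d_D(s_x,t_y)=R+(y-x)K+f(x,y)$ with $0<f(x,y)<K$.
\item[(b)] $\min_x f(x,x)=\OPT$.
\item[(c)] If directions are ignored, every non-crossing pair is joined by a path of at most $2\ell$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc drops the first entry of a tuple and appends an arbitrary new one. So whenever $j-i\ge\ell$, every vertex of $L_i$ has a directed path to every vertex of $L_j$.

(a) Let $f(x,y)$ be the least total cost of a path from $s_x$ to $t_y$. Such paths exist, and each has $k$ arcs and weight $R+(y-x)K$ plus its cost. That cost is a sum of $k\ell$ numbers in $(0,k^2M]$, so it lies in $(0,K)$.

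(b) Paths from $L_0$ to $L_k$ correspond to sequences $v_0,\dots,v_{k+\ell-1}$ over $V$, the vertex in $L_i$ being $(v_i,\dots,v_{i+\ell-1})$. The first and last tuples agree exactly when the sequence has period $k$. In that case $v_0,\dots,v_{k-1}$ are arbitrary and, with indices modulo $k$, the cost is
\[
\sum_{i=0}^{k-1}\sum_{j=1}^{\ell}w(v_i,v_{i+j})=\sum_{0\le i<j<k}w(v_i,v_j).
\]
Indeed, since $k=2\ell+1$, exactly one of any two distinct residues is between $1$ and $\ell$ steps ahead of the other.

(c) Let $u\in L_i$ and $v\in L_j$, where $0\le j-i\le2\ell$. If $j-i\ge\ell$, use a directed path. Otherwise let $r=\max\{0,j-\ell\}$, so that $r\le i\le j\le r+\ell\le k$. Choose $u'\in L_r$ that reaches $u$, and $v'\in L_{r+\ell}$ that is reached from $v$. Walk back from $u$ to $u'$, forward to $v'$, and back to $v$. This takes $(i-r)+\ell+(r+\ell-j)\le2\ell$ steps.
\end{proof}

\section{Hardness Results for Shortest Cycle and Second Shortest Path}\label{sec:dir}

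\begin{lemma}\label{lem:cycle}
Merge $s_x$ with $t_x$ for every $x$. In the resulting directed graph, both the lightest $k$-cycle and the shortest cycle have weight $R+\OPT$.
\end{lemma}

\begin{proof}
The $k$-cycles are the former paths from $s_x$ to $t_x$, so Lemma~\ref{lem:D} gives the first claim. Any other cycle goes around the layers at least twice. It has nominal weight at least $2R$ and is therefore heavier.
\end{proof}

\begin{lemma}\label{lem:second}
Add to $D$ a path $P=p_0\to p_1\to\dots\to p_N$ and the arcs $p_{x-1}\to s_x$ and $t_x\to p_x$ for every $x$. Give all new arcs weight $1$ and nominal weight $0$. Then $P$ is the shortest path from $p_0$ to $p_N$. The second shortest path has weight $R+N+1+\OPT$, and so does the lightest replacement path.
\end{lemma}

\begin{proof}
Each excursion from $P$ crosses all of $D$ and adds $R$ to the nominal weight. So $P$ is shortest, and the second shortest path makes exactly one excursion. It follows $P$ to some $p_{x-1}$, crosses from $s_x$ to some $t_y$, and follows $P$ from $p_y$. Such a route is simple exactly when $y\ge x$. It uses $N+1-(y-x)$ new arcs, so its least possible weight is
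\[
R+N+1+(y-x)(K-1)+f(x,y).
\]
For $y>x$ the last two terms add up to more than $K-1\ge\OPT$. The minimum is thus attained with $y=x$, and equals $R+N+1+\OPT$. Finally, the paths from $p_0$ to $p_N$ other than $P$ are exactly those that omit an arc of $P$.
\end{proof}

\section{Hardness Results for Radius, Wiener Index and Betweenness}\label{sec:hub}

For an integer $0\le\tau\le K/2$, form the undirected graph $H_\tau$ by ignoring the directions in $D$ and adding one vertex $h$. For all $x$ and $y$, join
\[
h\text{ to }s_x\text{ with weight }R/2+\tau+xK,\qquad
h\text{ to }t_y\text{ with weight }R/2+\tau-yK.
\]
These edges have nominal weight $R/2$.

\begin{lemma}\label{lem:hub}
The distances in $H_\tau$ are as follows, where ``fixed'' means independent of $\tau$.
\begin{enumerate}\itemsep0pt
\item[(a)] A non-crossing pair of vertices of $D$, or a pair $\{s_x,t_y\}$ with $y<x$, is at a fixed distance below $R$. None of its shortest paths contains $h$.
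\item[(b)] For each vertex $v$ of $D$, the distance $d(h,v)$ is below $R$ and equals $\tau$ plus a fixed number.
\item[(c)] For $y>x$ we have $d(s_x,t_y)=R-(y-x)K+2\tau\le R$, and the only shortest path is $s_x\,h\,t_y$.
\item[(d)] $d(s_x,t_x)=R+\min\{f(x,x),2\tau\}$. The path $s_x\,h\,t_x$ is the only shortest path if $f(x,x)>2\tau$. Otherwise at most half of the shortest paths contain $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Observation~\ref{obs} throughout. A path with $h$ in its interior has nominal weight at least $R$. By Lemma~\ref{lem:D}(c), a non-crossing pair has a path in $D$ of nominal weight at most $2\ell B<R$. This proves (a) for such pairs.

Every vertex of $D$ is within $\ell$ edges of $L_0\cup L_k$, so $h$ reaches it with nominal weight at most $R/2+\ell B<R$. Every path from $h$ to it uses exactly one edge at $h$. This proves (b).

Between $s_x$ and $t_y$, the only paths of nominal weight at most $R$ are the directed paths of $D$ and the path $s_x\,h\,t_y$. Therefore
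\[
d(s_x,t_y)=R+\min\bigl\{(y-x)K+f(x,y),\ \ (x-y)K+2\tau\bigr\}.
\]
If $y<x$, the first entry is negative and the second is positive, which completes (a). If $y>x$, the first is positive and the second is not, which gives (c). Taking $y=x$ gives (d).
\end{proof}

\begin{lemma}\label{lem:radius}
Add to $H_{K/2}$ a vertex $z$, joined to every $s_x$ by an edge of true and nominal weight $R$. The resulting graph has radius $R+\OPT$.
\end{lemma}

\begin{proof}
A path with $z$ in its interior has nominal weight at least $2R$, so the old distances are unchanged. By Lemma~\ref{lem:hub} with $2\tau=K$, the vertex $s_x$ is at distance $R+f(x,x)$ from $t_x$, and at most $R$ from every other vertex, including $z$. Its eccentricity is thus $R+f(x,x)<R+K$.

If $v\notin L_0\cup\{z\}$, every path from $v$ to $z$ has nominal weight above $R$. So both $v$ and $z$ have eccentricity above $R+K$. The radius is therefore $R+\min_xf(x,x)$.
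\end{proof}

\begin{lemma}\label{lem:threshold}
For every integer $0\le\tau\le K/2$,
\begin{align*}
\OPT\ge2\tau&\iff W(H_\tau)-W(H_0)=\tau(k+1)N+2\tau\tbinom N2+2\tau N,\\
\OPT>2\tau&\iff \BC(h)=\tbinom N2+N\ \text{ in }H_\tau .
\end{align*}
\end{lemma}

\begin{proof}
Summing the four cases of Lemma~\ref{lem:hub} gives
\[
W(H_\tau)-W(H_0)=0+\tau(k+1)N+2\tau\tbinom N2+\sum_x\min\{f(x,x),2\tau\}.
\]
The last sum equals $2\tau N$ exactly when every $f(x,x)$ is at least $2\tau$.

The pairs in case (a) contribute $0$ to $\BC(h)$, and the $\binom N2$ pairs in case (c) contribute $1$ each. The pair $\{s_x,t_x\}$ contributes $1$ if $f(x,x)>2\tau$, and at most $1/2$ otherwise.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An algorithm for any listed problem lets us compute $\OPT$.
\begin{itemize}\itemsep0pt
\item For Min Weight $k$-Cycle, Shortest Cycle, Second Shortest Path and Replacement Paths, one call suffices by Lemmas~\ref{lem:cycle} and~\ref{lem:second}.
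\item For Radius, one call suffices by Lemma~\ref{lem:radius}. The same holds for Eccentricities and APSP, whose outputs give the radius in $O(n^2)$ time.
\item For Wiener Index and Betweenness Centrality, use Lemma~\ref{lem:threshold} and binary search on $\tau$. Since $\OPT$ is even and lies in $(0,K)$, this takes $O(\log K)=O(\log q)$ calls.
\end{itemize}
For the directed versions of the problems in the last two items, replace each edge by two opposite arcs. This preserves all distances and doubles $W$ and $\BC(h)$.

The graph $D$ has $(k+1)N$ vertices and $kNq$ arcs, and each construction merges or adds only $O(N)$ vertices and adds $O(N)$ edges. So every call is made on a graph with
\[
n=\Theta(q^\ell)\qquad\text{and}\qquad m=\Theta(q^{\ell+1})=\Theta(n^{1+1/\ell}).
\]
This graph is built in $O(m)$ time, and its weights are positive integers of size $O(q^{2\ell}M)$, which fit in $O(\log q)$ bits. Each call, with its preparation, takes time
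\[
O(mn^{1-\eps}+n^2)=O(q^{k-\ell\eps}+q^{k-1}).
\]
With the self-reduction of Section~\ref{sec:prelim}, we make $O(\log^2q)$ calls in all. If the assumed algorithm is randomized with bounded error, repeat each call $O(\log q)$ times and take the majority value. The total time is $\tO(q^{k-\min\{1,\ell\eps\}})$.
\end{proof}

\end{document}
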